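# Barriers between the two ground states of a spin glass: power-law lower bounds from hubs and from the spectral edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much energy is needed to turn a spin-glass ground state into its mirror image, one spin at a time? For the Sherrington–Kirkpatrick (SK) model the expected answer, $N^{1/3}$, rests on heuristics and on simulations. First, we prove that this barrier is at least $N^{1/10-o(1)}$ with probability tending to one, and that the ground-state valley contains at least $\exp(N^{1/10})$ configurations. Second, we show that at every temperature the root-mean-square barrier dominates the sample-to-sample fluctuations of the free energy, up to a factor $\sqrt{\ln N}$. With a recent theorem on these fluctuations, this gives a root-mean-square free-energy barrier of at least order $N^{1/6}/\sqrt{\ln N}$ throughout the glassy phase. Finally, on Barabási–Albert graphs the barrier is at least of order $\sqrt N$, well above what small systems suggest.

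## I. Introduction

In zero field, the ground states of a spin glass come as a pair related by a global flip. The height of the pass between them is a basic feature of the energy landscape, and it controls the reversal time at very low temperature. Burda, Krzywicki, Martin and Tabor [1] measured it exactly on instances with up to about 30 spins. They fitted a barrier exponent $0.335(3)$ for the SK model and $0.363(4)$ for Barabási–Albert (BA) graphs with $m=2$, and found stretched-exponential valley sizes. Their SK value agrees with the $N^{1/3}$ law proposed in [2,3] and supported by Monte Carlo studies [4,5].

Our aim is to prove that such barriers do grow as a power of $N$. The rigorous results closest to this question concern dynamics at positive temperature. Sellke [6] showed that the worst-case mixing time is exponential at low temperature. This is due to rare traps and does not bound the barrier around the ground state. A recent preprint [7] shows, for each fixed $\beta>1$, that relaxation from a typical Gibbs configuration takes a time of at least $\exp(N^{1/10000})$. For the energy barrier between the ground states we know of no earlier lower bound that grows as a power of $N$.

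Our argument starts from the fact that a path from $\sigma$ to $-\sigma$ crosses every hyperplane through the origin. A rank-one perturbation $ww^T$ of the couplings lowers the ground-state energy but leaves the hyperplane $w\cdot\sigma=0$ untouched, so it creates a barrier. If the perturbation is statistically undetectable, typical unperturbed instances must have such a barrier too. To make its effect large, we prove that the SK ground state has an anomalously large weight on the top eigenvectors of the coupling matrix.

The models and results are presented in Sect. II. Sect. III treats hubs and rank-one perturbations, and Sect. IV the weight of the ground state at the spectral edge. The SK barrier and valley bounds follow in Sect. V, and Sect. VI summarizes.

## II. Models

### A. Geometry and couplings

For a symmetric matrix $A$ and $\sigma\in\{\pm1\}^N$, put
$$U_A(\sigma)=\tfrac12\,\sigma\cdot A\sigma,\qquad M(A)=\max_\sigma U_A(\sigma).$$
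The energy is $-U_A$, and $\pm\sigma^*$ are the ground states. We consider two ensembles.

(1) *SK model.* Here $A=J$ is a GOE matrix: its entries on and above the diagonal are independent centered Gaussians of variance $(1+\delta_{ij})/N$. The diagonal shifts all energies by the same constant.

(2) *BA graphs* [8]. Start from a fixed connected graph having a vertex of degree at least 2. Each new vertex sends $m\ge1$ edges, one after the other, to older vertices chosen with probability proportional to their current degrees. The edges carry independent centered Gaussian couplings of fixed variance, and the couplings of parallel edges are added.

### B. Barriers and valleys

A path is a sequence of single spin flips. As in [1], the barrier is
$$B(A)=\min_{\text{paths }\sigma^*\to-\sigma^*}\ \max_{\sigma\in\text{path}}\ [M(A)-U_A(\sigma)].$$
The valley size $N_{\rm wet}$ counts the configurations reachable from $\sigma^*$ while keeping $M-U<B$.

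One flip changes $w\cdot\sigma$ by at most $2\|w\|_\infty$. Every path from a configuration to its opposite therefore meets the slab
$$S_w=\{\sigma:\ |w\cdot\sigma|\le\|w\|_\infty\},$$
which separates the rest of the hypercube into two mirror sets. For $\beta<\infty$, let $M_\beta(A)=\beta^{-1}\ln\sum_\sigma e^{\beta U_A(\sigma)}$ and let $\langle\cdot\rangle_A$ be the Gibbs average. We define the free-energy barrier by
$$B_\beta(A)=\max_{w\neq0}\big[-\beta^{-1}\ln\langle 1_{S_w}\rangle_A\big].$$
For $\beta=\infty$ we set $M_\infty=M$ and $B_\infty=B$, and $\langle\cdot\rangle_A$ is the average over $\pm\sigma^*$.

**Theorem 1.** In the SK model there is an absolute constant $C$ such that, for every $\varepsilon>0$,
$$\limsup_{N\to\infty}\mathbb P\Big(B(J)<\varepsilon\,(N/\ln N)^{1/10}\Big)\le C\varepsilon^{1/4}.$$
Moreover $\ln N_{\rm wet}\ge N^{1/10}$ with probability tending to one.

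**Theorem 2.** In the SK model, for all $N\ge2$ and $0<\beta\le\infty$,
$$\operatorname{Var}M_\beta(J)\le C\,\big(1+\mathbb E B_\beta(J)^2\big)\ln N,$$
with $C$ absolute.

For fixed $1<\beta<\infty$, it is proved in [9] that $N^{-1/3}\operatorname{Var}M_\beta$ has a finite positive limit. Theorem 2 then gives, for large $N$,
$$\big(\mathbb E B_\beta^2\big)^{1/2}\ge c_\beta\,N^{1/6}/\sqrt{\ln N}.\tag{1}$$

**Theorem 3.** On BA graphs with any $m\ge1$,
$$\lim_{\varepsilon\to0}\limsup_{N\to\infty}\mathbb P(B<\varepsilon\sqrt N)=0.$$

### C. Tools from the literature

*The Parisi solution.* Let $\gamma$ be the minimizer in the zero-temperature Parisi formula [10], and let
$$\Phi_q+\tfrac12\big(\Phi_{xx}+\gamma(q)\Phi_x^2\big)=0,\qquad \Phi(1,x)=|x|,\qquad \mathcal P=\Phi(0,0)-\tfrac12\int_0^1q\gamma(q)\,dq .$$
With $W$ a Brownian motion, let $dX_q=\gamma(q)\Phi_x(q,X_q)\,dq+dW_q$, $X_0=0$, and $\mu_q=\Phi_x(q,X_q)$. We use the following facts, from Theorem 1.3 and Sect. 3.1 of H.-B. Chen [11] (see also [12–14]).

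(P1) The function $\gamma$ is integrable, smooth and increasing on $[0,1)$, and $\gamma(0)=0$.

(P2) In $x$, the function $\Phi$ is even, convex and 1-Lipschitz, and $\Phi_{xxx}\le0$ for $x>0$. Its $x$-derivatives of positive order are bounded and continuous on $[0,1-\epsilon]\times\mathbb R$ for each $\epsilon>0$.

(P3) The process $\mu$ is a martingale, $d\mu_q=\Phi_{xx}\,dW_q$, and $\mathbb E\mu_q^2=q$ for all $q<1$.

Fact (P3) expresses full replica symmetry breaking. We also use the standard estimate [10,14] that replacing $\gamma$ by $\tilde\gamma$ changes $\Phi(r,\cdot)$ uniformly by at most $C\int_r^1|\gamma-\tilde\gamma|$.

*Rigidity.* Order eigenvalues decreasingly, and let $\bar\lambda_j$ be the point above which the semicircle law on $[-2,2]$ has mass $j/N$. By [15], with probability at least $1-N^{-10}$ a GOE matrix satisfies
$$\max_j|\lambda_j-\bar\lambda_j|\le N^{-5/8}.\tag{2}$$

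Below, $c$ and $C$ are positive constants that may change from line to line, $N$ is large when needed, and $L=\sqrt{N\ln N}$. We often split the SK couplings into independent GOE matrices:
$$J=\sqrt t\,J_1+\sqrt s\,J_2,\qquad t=1-s.\tag{3}$$

## III. Barriers from hyperplanes

### A. The case of a hub

The simplest hyperplane is the one crossed when a given spin flips. This observation was used for hierarchical lattices in [16].

**Lemma 1.** For couplings $J_{uv}$ on any graph, and any vertex $v$,
$$B\ge\sum_{u\sim v}\Big(|J_{uv}|-2\sum_{y\ne v}|J_{uy}|\Big)_+ .\tag{4}$$

*Proof.* Let $U'$ be $U$ with the bonds of $v$ erased, and let $M'=\max U'$. At some step the path flips $v$. The mean of $U$ just before and just after this step is a value of $U'$. Hence $B\ge M-M'$.

Let $S$ be the set of $u$ giving a positive term in (4). Start from a maximizer of $U'$, and choose $\sigma_v$ so that its bonds to vertices outside $S$ have a nonnegative total contribution. Then reset each spin of $S$ so that its bond to $v$ is satisfied. These bonds contribute $\sum_{u\in S}|J_{uv}|$, while $U'$ drops by at most $2\sum_{u\in S}\sum_{y\neq v}|J_{uy}|$. ∎

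*Proof of Theorem 3.* Let $v$ be an initial vertex of degree at least 2, and let $D$ be its current degree. Each new edge raises $D$ by one with probability $D/T$, where $T=2mn+O(1)$ is deterministic and $n$ is the number of older vertices. In conditional expectation, $D$ is thus multiplied by $1+1/T$, and $1/(D-1)$ by $1-1/T$. Convergence of the two associated nonnegative martingales shows that $D/\sqrt N$ has an almost sure limit in $(0,\infty)$. Also $\mathbb ED=O(\sqrt N)$.

Fix $\alpha>0$, and let $S$ now be the set of neighbors of $v$ born after time $N/2$. With probability at least $1-\alpha$ we have $|S|\ge\varepsilon_1\sqrt N$, for some $\varepsilon_1(\alpha)>0$.

Given the graph just after its birth, a vertex born after time $N/2$ has expected final degree $O(1)$. So the expected total degree of $S$ is $O(\sqrt N)$. By Markov's inequality there is $d(\alpha)$ such that, with probability at least $1-2\alpha$, at least $\varepsilon_1\sqrt N/2$ neighbors of $v$ have degree at most $d$.

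Given the graph, their terms in (4) have means at least $c(d)>0$ and bounded variances. Each shares couplings with at most $d$ of the others. Chebyshev's inequality gives $B\ge c(\alpha)\sqrt N$ with probability at least $1-2\alpha-o(1)$. ∎

### B. An undetectable perturbation

The complete graph has no hub, so we look for a collective direction $w$.

**Lemma 2.** For every $A$, $w$ and $\beta\le\infty$,
$$B_\beta(A+ww^T)\ge\tfrac12\big\langle(w\cdot\sigma)^2\big\rangle_A-\tfrac12|w|^2 .\tag{5}$$

*Proof.* On $S_w$ we have $U_{A+ww^T}\le U_A+|w|^2/2$. Therefore
$$B_\beta(A+ww^T)\ge M_\beta(A+ww^T)-M_\beta(A)-|w|^2/2 .$$
The difference of the two $M_\beta$ is at least $\langle(w\cdot\sigma)^2\rangle_A/2$. This follows from Jensen's inequality if $\beta<\infty$, and from evaluation at the ground state of $A$ if $\beta=\infty$. ∎

Use the splitting (3). Fix $0<\eta\le1/2$, and let $\Sigma$ be a positive semidefinite matrix, depending only on $J_1$, whose Frobenius norm satisfies
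$$\|\Sigma\|_F\le\eta\sqrt{s/N}.\tag{6}$$
Put $w=\Sigma^{1/2}\xi$, with $\xi$ an independent standard Gaussian vector. Then $\mathbb E[|w|^2\mid J_1]=\operatorname{Tr}\Sigma\le\eta$. The event $\Omega=\{N|\Sigma\xi|^2/s\le\eta\}$ has conditional probability at least $1-\eta$, by Markov's inequality.

The next lemma is a conditional version of the second-moment method for spiked matrices [17].

**Lemma 3.** There is a function $\Lambda(J_1,J_2)\ge0$ such that, for all $\varphi\ge0$,
$$\mathbb E[\Lambda\,\varphi(J)\mid J_1]=\mathbb E[1_\Omega\,\varphi(J+ww^T)\mid J_1].$$
It satisfies $\mathbb E[\Lambda^2\mid J_1]\le1+\eta$ and $\mathbb E|\Lambda-1|\le\sqrt{3\eta}$.

*Proof.* Condition on $J_1$. Shifting $J_2$ by a matrix $D$ multiplies its density by
$$\Lambda_D=\exp\big(\tfrac N2\operatorname{Tr}J_2D-\tfrac N4\operatorname{Tr}D^2\big),$$
and $\mathbb E\Lambda_D\Lambda_{D'}=\exp(\frac N2\operatorname{Tr}DD')$. Take $\Lambda=\mathbb E_\xi[1_\Omega\Lambda_{ww^T/\sqrt s}]$. With $\xi'$ an independent copy of $\xi$,
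$$\mathbb E\Lambda^2\le\mathbb E\Big[1_\Omega\,e^{N(\xi\cdot\Sigma\xi')^2/(2s)}\Big]=\mathbb E\Big[1_\Omega\big(1-N|\Sigma\xi|^2/s\big)^{-1/2}\Big]\le(1-\eta)^{-1/2}\le1+\eta .$$
Since $\mathbb E\Lambda\ge1-\eta$, we get $\mathbb E(\Lambda-1)^2\le3\eta$. ∎

**Proposition 1.** Under (6), for every $b>0$,
$$\mathbb P\big(B(J)<b\big)\le\mathbb P\big(\sigma^*\cdot\Sigma\sigma^*<(2b+1)/\eta\big)+4\sqrt\eta ,$$
where $\sigma^*$ is the ground state of $J$.

*Proof.* By Lemma 3, $\mathbb P(B(J)<b)\le\mathbb P(B(J+ww^T)<b)+\sqrt{3\eta}$. Given $J_1$ and $J_2$, the variable $(w\cdot\sigma^*)^2$ has the law of $(\sigma^*\cdot\Sigma\sigma^*)Z^2$, with $Z$ standard Gaussian. Now apply (5), together with $\mathbb P(Z^2<\eta)\le\sqrt\eta$ and $\mathbb P(|w|^2>1)\le\eta$. ∎

### C. Barriers and fluctuations

*Proof of Theorem 2.* Let $\Gamma_s=\mathbb E[\langle\sigma\sigma^T\rangle_J\mid J_1]$. The gradient of $M_\beta$ is $\langle\sigma\sigma^T\rangle/2$. The Gaussian covariance formula, in the form used by Chatterjee [18], gives
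$$\operatorname{Var}M_\beta=\frac1{2N}\int_0^1\mathbb E\|\Gamma_s\|_F^2\,ds .\tag{7}$$

Take $\eta=1/20$ and $\Sigma=\eta\sqrt{s/N}\,\Gamma_s/\|\Gamma_s\|_F$. For fixed $\sigma$, Cauchy–Schwarz gives
$$\mathbb E_\xi[1_{\Omega^c}(w\cdot\sigma)^2]\le\sqrt{3\eta}\;\sigma\cdot\Sigma\sigma\le\tfrac12\,\sigma\cdot\Sigma\sigma .$$
Lemmas 2 and 3 then yield
$$\big(2\,\mathbb E[B_\beta^2\mid J_1]\big)^{1/2}\ge\mathbb E[\Lambda B_\beta\mid J_1]\ge\tfrac14\operatorname{Tr}\Sigma\Gamma_s-\tfrac12=\tfrac\eta4\sqrt{s/N}\,\|\Gamma_s\|_F-\tfrac12 .$$
Hence $\mathbb E\|\Gamma_s\|_F^2\le C(N/s)(1+\mathbb EB_\beta^2)$. Insert this in (7) for $s\ge1/N$, and use $\|\Gamma_s\|_F\le N$ for $s<1/N$. ∎

## IV. The ground state and the edge of the spectrum

To use Proposition 1 we need a matrix $\Sigma$ on which $\sigma^*$ has a large weight. We obtain it by showing that flattening the top of the spectrum of $J_1$ lowers $M$ by much more than the uncertainty on $M$ itself.

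### A. The Parisi solution at small overlap

For $0<r\le1/2$ and $Z$ standard Gaussian, define
$$\Psi(v)=\mathbb E\Phi(r,\sqrt v Z),\qquad \chi=\mathbb E\Phi_{xx}(r,\sqrt r Z),\qquad \kappa=\tfrac12\int_r^1q\gamma(q)\,dq .$$

**Lemma 4.** With constants independent of $r$,
$$|\chi-1|\le Cr^2,\qquad \Psi(r)-\kappa\le\mathcal P+Cr^5,\tag{8}$$
$$\Psi(v)\le\Psi(r)+\tfrac\chi2(v-r)\quad\text{for all }v\ge0.\tag{9}$$
Moreover $\mu_1=\lim_{q\to1}\mu_q$ takes the values $\pm1$, and $\mathbb E[\mu_1W_1]=\mathcal P$.

*Proof.* By (P1), $\gamma(q)\le Cq$ on $[0,1/2]$. By (P3), $\mathbb E\Phi_{xx}(q,X_q)^2=1$, so $\Phi_{xx}(0,0)=1$. Itô's formula gives
$$\frac d{dq}\mathbb E\Phi_{xx}(q,W_q)=-\gamma(q)\,\mathbb E\big[(\Phi_{xx}^2+\Phi_x\Phi_{xxx})(q,W_q)\big]=O(q).$$
This proves the first bound in (8).

Itô's formula also gives
$$\Psi(r)-\kappa-\mathcal P=\tfrac12\int_0^r\gamma(q)\big[q-\mathbb E\Phi_x(q,W_q)^2\big]\,dq .$$
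Here $q=\mathbb E\Phi_x(q,X_q)^2$, and $\|X_q-W_q\|_2\le\int_0^q\gamma(u)\sqrt u\,du\le Cq^{5/2}$. Since $\Phi_x$ is odd and Lipschitz in $x$, the bracket is $O(q^{5/2}q^{1/2})$. This proves the second bound.

By (P2), $\Psi'(v)=\frac12\mathbb E\Phi_{xx}(r,\sqrt vZ)$ is nonincreasing. So $\Psi$ lies below its tangent at $r$, which is (9).

Finally, $|\mu_1|\le1$ and $\mathbb E\mu_1^2=1$, so $\mu_1=\pm1$. As $\mu_qX_q\ge0$, we have $\mu_1X_1=|X_1|$. Itô's formula gives $\mathbb E|X_1|=\Phi(0,0)+\frac12\int_0^1 q\gamma$. The equation for $X$ gives $\mathbb E[\mu_1X_1]=\mathbb E[\mu_1W_1]+\int_0^1 q\gamma$. Comparing the two proves the last claim. ∎

### B. The mean ground-state energy

We next need a rate of convergence. The construction below is a quantitative form of the incremental method of [19,20], with Gaussian conditioning as in [21]. Quantitative Parisi formulas are studied in [22], and we claim no novelty for this rate.

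**Proposition 2.** $\mathbb EM(J)\ge N\mathcal P-CL$.

*Proof.* Put $k=\lceil\sqrt{N/\ln N}\rceil$ and $\bar a=\sqrt{N/k}$. Take $N$ independent copies of $(W,\mu)$, regarded as vectors. For $1\le l\le k$ put
$$x_l=\mu_{l/k}-\mu_{(l-1)/k},\qquad g_l=\sqrt k\,\big(W_{l/k}-W_{(l-1)/k}\big).$$
Then $\sigma=\mu_1=\sum_lx_l$ is a spin configuration.

Apply Gram–Schmidt to $x_1,\dots,x_k$ to get orthonormal vectors $e_l$, making any adapted choice at a degenerate step. Let $\Pi_l$ project on the span of $e_1,\dots,e_l$. Put $a_l=|(1-\Pi_{l-1})x_l|=\mu_{l/k}\cdot e_l$.

*Coupling with a GOE matrix.* With $\hat g_l=(1-\Pi_l)g_{l+1}$, set
$$J=\sum_{l<k}\Big[\frac{e_l\hat g_l^T+\hat g_le_l^T}{\sqrt N}+d_le_le_l^T\Big]+(1-\Pi_{k-1})J'(1-\Pi_{k-1}),$$
where the $d_l\sim\mathcal N(0,2/N)$ and the GOE matrix $J'$ are independent of everything else.

Given the paths up to time $l/k$, the terms of index at least $l$, together with the last term, form a GOE matrix compressed to the range of $1-\Pi_{l-1}$. This follows by downward induction on $l$, because $g_{l+1}$ is a fresh Gaussian vector. So $J$ is a GOE matrix, and
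$$\mathbb EM(J)\ge\mathbb EU_J(\sigma)=N^{-1/2}\sum_{l<k}\mathbb E[(\sigma\cdot e_l)(\sigma\cdot\hat g_l)].\tag{10}$$

Write $\mathbb E_l$ for conditioning on the paths up to time $l/k$. Let $D=\sigma-\mu_{l/k}$ and $c_i=\mathbb E_l[D_ig_{l+1,i}]=\mathbb E_l[x_{l+1,i}g_{l+1,i}]$. Then $|c_i|\le1$ and $\mathbb E|c|^2\le\bar a^2$.

Under $\mathbb E_l$ the pairs $(D_i,g_{l+1,i})$ are independent and centered. From $\sigma_i^2=1$ we get $\mathbb E_l[D_i^2g_{l+1,i}]=-2\mu_{l/k,i}c_i$. Since $\sigma\cdot e_l=a_l+D\cdot e_l$ and $\sigma\cdot\hat g_l=D\cdot\hat g_l$, it follows that
$$\mathbb E_l[(\sigma\cdot e_l)(\sigma\cdot\hat g_l)]\ge a_lS_l-2|c|,\qquad S_l=\sum_i\big(1-(\Pi_l)_{ii}\big)c_i .$$
The terms $2|c|$ contribute $O(\sqrt k)$ to (10).

*Size of the projections.* The vectors $\omega_i=(x_{l,i})_{l\le k}$ are independent, and $\mathbb E\omega_i\omega_i^T=I/k$. After any stopping time, the remaining sum of squared increments has conditional mean at most 1. Each squared increment is at most 4. Iterating Markov's inequality gives $\mathbb P(|\omega_i|^2\ge6n)\le2^{-n}$.

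Truncate at $|\omega_i|^2\le C\ln N$ and apply the matrix Chernoff bound [23]. With probability at least $1-N^{-10}$, no $\omega_i$ is truncated and $G=\sum_i\omega_i\omega_i^T\succeq(N/3k)I$. On this event, for all $l$ and $i$,
$$(\Pi_l)_{ii}\le(\Pi_k)_{ii}=\omega_i\cdot G^{-1}\omega_i\le Ck\ln N/N .\tag{11}$$
The complementary event contributes negligibly to the expectations below.

*Estimates.* By (11),
$$0\le\bar a^2-\mathbb Ea_l^2=\mathbb E\sum_i(\Pi_{l-1})_{ii}\,\mathbb E_{l-1}x_{l,i}^2\le C\ln N .$$
Let $\epsilon_l^2=\mathbb E(a_l-\bar a)^2$. We have $(|x_l|-a_l)^2\le|x_l|^2-a_l^2$ and $\mathbb E(|x_l|-\bar a)^2\le k\,\mathbb Ex_{l,1}^4$. Since $\sum_l\mathbb Ex_{l,1}^4\le4$, this gives $\sum_l\epsilon_l^2\le Ck\ln N$. Expanding the square in $\epsilon_l^2$ also gives
$$|\mathbb Ea_l-\bar a|\le(\epsilon_l^2+C\ln N)/(2\bar a).$$

Put $\bar S_l=N\mathbb Ec_1$, so that $|\bar S_l|\le\sqrt N\bar a$. Independence of the $c_i$ and (11) give $\|S_l-\bar S_l\|_2\le C\bar a\sqrt{\ln N}$. Now expand
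$$a_lS_l=\bar a\bar S_l+(a_l-\bar a)\bar S_l+\bar a(S_l-\bar S_l)+(a_l-\bar a)(S_l-\bar S_l).$$
After division by $\sqrt N$, each of the last three terms has expectation $O(\epsilon_l^2+\ln N)$. Their total contribution to (10) is $O(k\ln N)=O(L)$.

The first terms add up to $N(\mathbb E[\mu_1W_1]-\mathbb E[\mu_{1/k}W_{1/k}])$, where $\mu$ and $W$ are again scalar. By Lemma 4 this is at least $N\mathcal P-N/k$, and $N/k\le L$. ∎

### C. An interpolation bound

Let $\delta=L/N$. Choose levels $r=q_0<\dots<q_n=1$ and values $\delta\le\zeta_1<\dots<\zeta_n$ such that the step function $\tilde\gamma$, equal to $\zeta_l$ on $[q_{l-1},q_l)$, satisfies $\int_r^1|\tilde\gamma-\gamma|\le2\delta$.

For a Lipschitz function $\varphi$ on $\mathbb R^N$, set $\varphi_n=\varphi$ and
$$\varphi_{l-1}(x)=\zeta_l^{-1}\ln\mathbb E\exp\big[\zeta_l\,\varphi_l\big(x+\sqrt{q_l-q_{l-1}}\,Z\big)\big],\qquad\mathcal T[\varphi]=\varphi_0(0),$$
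with $Z$ a standard Gaussian vector. The map $\mathcal T$ is monotone and commutes with the addition of constants. For a finite family $(\varphi^y)_{y\in Y}$,
$$\mathcal T\big[\max_y\varphi^y\big]\le\max_y\mathcal T[\varphi^y]+\delta^{-1}\ln|Y| .\tag{12}$$
Indeed, $\zeta^{-1}\ln\sum_ye^{\zeta\varphi^y}$ dominates the maximum, commutes with a recursion step of parameter $\zeta$, and increases when $\zeta$ is lowered.

Define
$$V_u(A,f)=\mathcal T\Big[x\mapsto\max_\sigma\big\{U_A(\sigma)+(f+\sqrt u\,x)\cdot\sigma\big\}\Big].$$
Then $V_0(A,0)=M(A)$. If $A\preceq A'+\epsilon I$, then $V_u(A,f)\le V_u(A',f)+N\epsilon/2$. The Cole–Hopf solution of the Parisi equation for $\tilde\gamma$ gives
$$V_1(0,f)\le\sum_i\Phi(r,f_i)+CL .\tag{13}$$

The following is Guerra's bound [24] in the presence of a fixed background.

**Lemma 5.** Let $A$ and $f$ be fixed. Let $J$ be a GOE matrix and $g$ a standard Gaussian vector. If $u,u'\ge0$ and $u+u'\le1$, then
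$$\mathbb EV_{u'}(A+\sqrt uJ,f)\le\mathbb EV_{u+u'}(A,f+\sqrt{ur}\,g)-uN\kappa+L .$$

*Proof.* For $\beta>\zeta_n$, let $(v_\alpha)$ be Ruelle cascade weights with parameters $\zeta_l/\beta$. Put $\rho=q_{\alpha\wedge\alpha'}$. Take independent Gaussian fields $h_\alpha,h'_\alpha\in\mathbb R^N$, whose coordinates are independent with covariance $\rho-r$. Take also an independent scalar field $\tau_\alpha$ with covariance $(\rho^2-r^2)/2$.

For a centered Gaussian field $X(\sigma,\alpha)$, consider
$$\beta^{-1}\mathbb E\ln\sum_{\sigma,\alpha}v_\alpha\exp\beta\big[U_A(\sigma)+(f+\sqrt{u'}h'_\alpha)\cdot\sigma+X(\sigma,\alpha)\big].\tag{14}$$
We compare
$$X_1=\sqrt u\,U_J(\sigma)+\sqrt{uN}\,\tau_\alpha\qquad\text{and}\qquad X_2=\sqrt u\,(h_\alpha+\sqrt r\,g)\cdot\sigma .$$
With $R=\sigma\cdot\sigma'/N$, the covariance of $X_1$ minus that of $X_2$ is $\frac{uN}2[(R-\rho)^2-r^2]$. This is smallest on the diagonal. Gaussian interpolation therefore shows that (14) is no larger for $X_1$ than for $X_2$.

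By the cascade identity ([25], Theorem 2.9), the average over the cascade is computed by the recursion defining $\mathcal T$. As $\beta\to\infty$ at fixed $N$, the two values of (14) tend to
$$\mathbb EV_{u'}(A+\sqrt uJ,f)+\frac{uN}2\int_r^1q\tilde\gamma\,dq\qquad\text{and}\qquad\mathbb EV_{u+u'}(A,f+\sqrt{ur}\,g).$$
Finally, $\frac12\int_r^1q\tilde\gamma\ge\kappa-\delta$. ∎

### D. The cost of flattening the edge

Use the splitting (3) with $N^{-1/5}\le s\le N^{-1/6}$. By spectral calculus, define
$$A_0=\sqrt t\,J_1,\qquad K=\big(A_0-(2\sqrt t-s^2)I\big)_+,\qquad A=A_0-K .$$
Thus $A$ is $A_0$ with its spectrum capped at $2\sqrt t-s^2$.

Let $\mathcal R$ be the event that $J_1$ satisfies (2). On $\mathcal R$, at least $cNs^3$ eigenvalues of $A_0$ exceed $2\sqrt t-s^2/2$. Also $K$ has rank at most $CNs^3$ and norm at most $2s^2$, so
$$\|K\|_F^2\le CNs^7\quad\text{on }\mathcal R.\tag{15}$$

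**Proposition 3.** There are absolute constants $c_1,C>0$ such that, for large $N$,
$$\mathbb EM(J-K)\le N\mathcal P-c_1Ns^{5/2}+CL .$$

*Proof.* Take $r=c_0\sqrt s$, with $c_0$ a small constant to be fixed at the end. By (8) we may assume $|\chi-1|\le s$. The other constants below do not depend on $c_0$.

*Step 1: replacing $J_2$ by a field.* Since $J-K=A+\sqrt sJ_2$, Lemma 5 applied conditionally on $J_1$ gives
$$\mathbb EM(J-K)\le\mathbb EV_s(A,\sqrt{sr}\,g)-sN\kappa+L .\tag{16}$$

*Step 2: replacing the field by a rank-one term.* Let $z$ be the top eigenvalue of
$$A''=A_0+\frac{gg^T}{\chi N}.$$
Almost surely $z>\lambda_1(A_0)$ and $g\cdot(z-A_0)^{-1}g=\chi N$. Define $Q>0$ and $\ell\ge0$ by
$$Q=g\cdot(z-A)^{-1}g=\chi N-\ell ,$$
and put $A'=A+gg^T/Q$. The inequality $\sqrt{sr}\,g\cdot\sigma\le srQ/2+(g\cdot\sigma)^2/(2Q)$ gives
$$V_s(A,\sqrt{sr}\,g)\le\tfrac12sr(\chi N-\ell)+V_s(A',0).\tag{17}$$

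*Step 3: comparing $A'$ with $A''$.* The vector $(z-A)^{-1}g$ is an eigenvector of $A'$ with eigenvalue $z>\lambda_1(A)$. By interlacing, $\lambda_1(A')=z=\lambda_1(A'')$.

Let $\Delta$ be the largest gap between consecutive eigenvalues of $A_0$. For $j\ge2$, interlacing gives
$$\lambda_j(A')\le\lambda_{j-1}(A)\le\lambda_{j-1}(A_0)\le\lambda_j(A_0)+\Delta\le\lambda_j(A'')+\Delta .$$

Both $A'$ and $A''$ have orthogonally invariant laws. Each is therefore distributed as the diagonal matrix of its eigenvalues conjugated by an independent Haar rotation. Use the same rotation for both. By (2), $\mathbb E\Delta\le CN^{-5/8}$, and so
$$\mathbb EV_s(A',0)\le\mathbb EV_s(A'',0)+CN^{3/8}.\tag{18}$$

*Step 4: bounding $V_s(A'',0)$.* Apply Lemma 5 to $J_1$, conditionally on $g$. With $g'$ a new Gaussian vector,
$$\mathbb EV_s(A'',0)\le\mathbb EV_1\Big(\frac{gg^T}{\chi N},\sqrt{tr}\,g'\Big)-tN\kappa+L .$$
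We linearize the quadratic term by
$$\frac{(g\cdot\sigma)^2}{2\chi N}=\max_y\Big[y\,g\cdot\sigma-\frac{\chi Ny^2}2\Big].$$
If $|g|^2\le2N$, the maximizer lies in $[-2,2]$, and restricting $y$ to $Y=N^{-1/2}\mathbb Z\cap[-3,3]$ costs at most 1. If $|g|^2>2N$, we bound the quadratic term by $|g|^2$ and take $y=0$. This case costs $O(1)$ in expectation.

By (12) and (13), and since $\delta^{-1}\ln|Y|=O(L)$,
$$\mathbb EV_1\Big(\frac{gg^T}{\chi N},\sqrt{tr}\,g'\Big)\le\mathbb E\max_{y\in Y}\Big[\sum_i\Phi(r,yg_i+\sqrt{tr}\,g'_i)-\frac{\chi Ny^2}2\Big]+CL .$$
Each bracket is a $C\sqrt N$-Lipschitz function of $(g,g')$. By Gaussian concentration, exchanging $\mathbb E$ and $\max$ costs $O(L)$. By (9), the mean of each bracket is
$$N\Psi(y^2+tr)-\tfrac12\chi Ny^2\le N\Psi(r)-\tfrac12\chi Nsr .$$
Therefore
$$\mathbb EV_s(A'',0)\le N\Psi(r)-\tfrac12\chi Nsr-tN\kappa+CL .\tag{19}$$

Adding (16)–(19), the terms containing $\chi$ cancel. With (8) we obtain
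$$\mathbb EM(J-K)\le N\mathcal P+CNr^5-\tfrac12sr\,\mathbb E\ell+CL .\tag{20}$$

*Step 5: bounding $\ell$ from below.* Put $z_0=2\sqrt t+100s^2$. For $0\le x\le1$, the Stieltjes transform of the semicircle law at $2+x$ equals $1+x/2-\sqrt{x+x^2/4}$, which is at most $1-\sqrt x/2$.

On $\mathcal R$, replacing the eigenvalues of $J_1$ by the $\bar\lambda_j$ changes $\operatorname{Tr}(z_0-A_0)^{-1}$ by a relative amount $O(N^{-5/8}s^{-2})=o(s)$. The resulting sum is at most $N$ times the semicircle integral, by monotonicity. Hence, on $\mathcal R$,
$$N^{-1}\operatorname{Tr}(z_0-A_0)^{-1}\le(1+o(s))\,t^{-1/2}(1-5s)\le1-3s .$$

Given $J_1$ in $\mathcal R$, the variance of $N^{-1}g\cdot(z_0-A_0)^{-1}g$ is at most $C/(Ns^2)=o(s^2)$. So, with probability $1-o(1)$, this quantity is at most $1-2s<\chi$. The function $y\mapsto g\cdot(y-A_0)^{-1}g$ decreases above the spectrum, and therefore $z\le z_0$.

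Work in the eigenbasis of $A_0$, and let $\lambda_j$ and $K_j$ be the eigenvalues of $A_0$ and $K$. Then
$$\ell=\sum_j\frac{g_j^2K_j}{(z-\lambda_j)(z-\lambda_j+K_j)} .$$
For at least $cNs^3$ indices, determined by $J_1$ alone, we have $K_j\ge s^2/2$. When $z\le z_0$, both factors in their denominators are at most $101s^2$. Thus $\ell\ge cNs$ with probability $1-o(1)$. Since $\ell\ge0$ always, $\mathbb E\ell\ge cNs$.

Now (20) becomes
$$\mathbb EM(J-K)\le N\mathcal P+(Cc_0^5-cc_0)Ns^{5/2}+CL ,$$
and it remains to take $c_0$ small. ∎

## V. Barriers and valleys in the SK model

### A. The barrier exponent

We prove the first assertion of Theorem 1. The map $M$ is $(N/2)$-Lipschitz for the Frobenius norm. The map $A_0\mapsto A$ is 1-Lipschitz for that norm, because it applies a 1-Lipschitz function to the spectrum. So $M(J)$ and $M(J-K)$ are $C\sqrt N$-Lipschitz functions of the underlying standard Gaussians, and both have variance $O(N)$.

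Choose $s=C_2(\ln N/N)^{1/5}$, so that $Ns^{5/2}=C_2^{5/2}L$. If $C_2$ is a large enough absolute constant, Propositions 2 and 3 give, with probability tending to one,
$$\sigma^*\cdot K\sigma^*=2\big[U_J(\sigma^*)-U_{J-K}(\sigma^*)\big]\ge2\big[M(J)-M(J-K)\big]\ge c_1Ns^{5/2}.\tag{21}$$

On $\mathcal R$ we have $\|K\|\le2s^2$. So (21) says that the ground state places a fraction at least $c\sqrt s$ of its squared norm on a fraction $O(s^3)$ of the eigenvectors of $J_1$.

By (15), the matrix
$$\Sigma=\frac{\eta\,1_{\mathcal R}}{C_3Ns^3}\,K$$
satisfies (6) for a suitable absolute constant $C_3$. By (21), with probability tending to one,
$$\sigma^*\cdot\Sigma\sigma^*\ge c\,\eta\,s^{-1/2}\ge c'\eta\,(N/\ln N)^{1/10}.$$

Apply Proposition 1 with $b=\varepsilon(N/\ln N)^{1/10}$ and $\eta=\sqrt{3\varepsilon/c'}$. The probability on its right-hand side tends to zero, which leaves $4\sqrt\eta=C\varepsilon^{1/4}$. If this choice gives $\eta>1/2$, the assertion is trivial for large $C$. ∎

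### B. The valley exponent

With probability tending to one, $\|J\|\le3$. Then $|J\sigma^*|^2\le9N$, so at least $N/2$ sites have $|(J\sigma^*)_i|\le5$. Flipping a set $S$ of such sites costs at most
$$2\sum_{i\in S}|(J\sigma^*)_i|+2\|J\|\,|S|\le16|S| .$$

Suppose that $B\ge b=\varepsilon(N/\ln N)^{1/10}$, and put $n=\lfloor b/17\rfloor$. Any $n$ of these sites can be flipped one by one without leaving the valley. Hence, for large $N$,
$$\ln N_{\rm wet}\ge n\ln\frac N{2n}\ge c\,\varepsilon N^{1/10}(\ln N)^{9/10}\ge N^{1/10}.$$
Letting $\varepsilon\to0$ after $N\to\infty$ completes the proof of Theorem 1. ∎

## VI. Summary and conclusion

In the SK model, the barrier between the two ground states and the logarithm of the valley size both grow at least as a power of $N$, with exponent $1/10$. The main outside input is the full support of the zero-temperature Parisi measure [11,12].

At fixed $1<\beta<\infty$, Theorem 2 and [9] give the exponent $1/6$ for the free-energy barrier. This is far above the exponent $1/10000$ of [7], but (1) is a root-mean-square bound, whereas [7] is a statement about typical instances and initial states.

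On BA graphs, as defined here, a single hub forces a barrier of order at least $\sqrt N$. The fitted exponent $0.363$ of [1] therefore cannot describe typical large instances.

We have not proved the $N^{1/3}$ law, and we give no upper bound. The exponent $1/10$ arises from requiring the cost $Ns^{5/2}$ in Proposition 3 to exceed errors of order $\sqrt{N\ln N}$. Sharper control of these errors would improve it. By Theorem 2, a proof of the predicted $N^{1/6}$ fluctuations of the ground-state energy [26] would give the exponent $1/6$ at zero temperature too, in root mean square. We expect that reaching $1/3$ requires obstructions more elaborate than a single hyperplane. Power-law lower bounds on random regular and Erdős–Rényi graphs, which have neither large hubs nor rotational invariance, are not covered by our method.
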